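\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{A likelihood ratio proof of the law of the iterated logarithm\\ for Grenander's estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives an elementary proof of a theorem of D\"umbgen, Wellner and Wolff: the Grenander
estimator $\widehat f_n$ of a decreasing density $f$ satisfies
\[
\limsup_{n\to\infty}\Big(\frac{n}{2\log\log n}\Big)^{1/3}\big(\widehat f_n(t_0)-f(t_0)\big)
=|3f(t_0)f'(t_0)|^{1/3}
\]
almost surely when $f(t_0)>0>f'(t_0)$. The upper and the lower bound both come from the likelihood
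ratio obtained by flattening $f$ on a short interval around $t_0$. The main tool is Doob's maximal
inequality. No functional limit theorem or Gaussian approximation is used, and $f$ need only be
differentiable at $t_0$.
\end{abstract}

\section{Introduction: Grenander's estimator at a fixed point}

Let $X_1,X_2,\ldots$ be independent observations from a non-increasing density $f$ on $(0,\infty)$.
Write $F$ for their distribution function and $\FF_n$ for the empirical distribution function of the
first $n$ of them. The maximum likelihood estimator $\widehat f_n$, found by \citet{Gre56}, is the left
derivative of the least concave majorant of $\FF_n$ on $[0,\infty)$.

Its pointwise limit law is due to \citet{PR69}; see also \citet{Gro85}. At a point $t_0>0$ where $f$
is positive and has a negative derivative, continuous near $t_0$,
\begin{equation}\label{eq:weak}
n^{1/3}\big(\widehat f_n(t_0)-f(t_0)\big)\to_d|4f(t_0)f'(t_0)|^{1/3}\,\ZZ ,
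\end{equation}
where $\ZZ$ is the point at which two-sided Brownian motion minus $t^2$ is largest.
\citet*{DWW} obtained the matching law of the iterated logarithm (LIL). They derived it from the
functional LIL for local empirical processes of \citet{Mas88} and \citet{DM94}, and so arrived at a
variational problem over Strassen's set.

We prove their theorem directly. The idea is that the cheapest way to push $\widehat f_n(t_0)$ up to
the level $f(s)$, for $s<t_0$, is to make the sample look uniform from $s$ to just beyond $t_0$. The
Kullback--Leibler cost of doing so is about
\[
\frac{n\,f'(t_0)^2(t_0-s)^3}{6f(t_0)} ,
\]
and the constant in the LIL is found by setting this cost equal to $\log\log n$.

\section{The law of the iterated logarithm}

Let $\mathcal G$ be the two-sided Strassen set. It consists of the functions
$g(t)=\int_0^t\dot g(x)\,dx$, $t\in\RR$, with $\int_\RR\dot g^2\le1$. For $g\in\mathcal G$, let $T_g$
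be any maximizer of $g(t)-t^2$.

\begin{thm}\label{thm}
Let $f$ be differentiable at $t_0>0$, with $f(t_0)>0$ and $f'(t_0)<0$. Then, with probability one,
\[
\limsup_{n\to\infty}\frac{n^{1/3}\big(\widehat f_n(t_0)-f(t_0)\big)}{(2\log\log n)^{1/3}}
=|3f(t_0)f'(t_0)|^{1/3}=\Big|\frac12f(t_0)f'(t_0)\Big|^{1/3}\,2M ,
\]
where $M\equiv\sup_{g\in\mathcal G}T_g=(3/4)^{1/3}$.
\end{thm}

Apart from the inequalities of Chebyshev and Jensen and the first Borel--Cantelli lemma, we use two
textbook facts.
\begin{itemize}
\item \emph{Doob's inequality.} If $(Y_t)$ is a non-negative right-continuous submartingale, then
$P(\sup_tY_t\ge y)\le\sup_tEY_t/y$ for $y>0$. If $(Y_n)_{n\ge m}$ is a non-negative reverse
submartingale, then $P(\sup_{n\ge m}Y_n\ge y)\le EY_m/y$.
\item \emph{Pinsker's inequality.} If two laws have Kullback--Leibler divergence $K$, then their
$m$-fold products differ by at most $(mK/2)^{1/2}$ on every event.
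\end{itemize}
A distribution function and its measure share one symbol, so that $F(u,v]=F(v)-F(u)$. Two lemmas
used in the proof are stated and proved right after it.

\begin{proof}[\bf Proof]
The value of $M$ is computed in Lemma~\ref{lem:M} of Section~\ref{sec:var}, and it gives the second
equality. For the first, put
\[
c=f(t_0),\qquad\beta=-f'(t_0),\qquad h_n=\Big(\frac{6c\log\log n}{\beta^2n}\Big)^{1/3}.
\]
We must show that $\Lambda\equiv\limsup_n(\widehat f_n(t_0)-c)/(\beta h_n)$ equals $1$ almost surely.

Let $(U,V]$ be the linear piece of the least concave majorant that contains $t_0$. The line extending
this piece has slope $\widehat f_n(t_0)$, lies above $\FF_n$, and touches it at $U\in[0,t_0)$. If the
slope is positive, the line also touches $\FF_n$ at $V\ge t_0$, and $V$ is an observation. Therefore
\begin{align}
\FF_n(U,v]&\le\widehat f_n(t_0)\,(v-U)&&\text{for }v\ge U,\label{eq:left}\\
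\FF_n(u,V]&\ge\widehat f_n(t_0)\,(V-u)&&\text{for }0\le u\le V,\text{ if }\widehat f_n(t_0)>0.
\label{eq:right}
\end{align}

Call a pair $0<s\le v$ \emph{admissible} if $F(v)<1$ and $f(s)(v-s)<1$. For such a pair, let
$Q=Q_{s,v}$ be the law with the flattened density
\[
q(x)=\begin{cases}f(s),&x\in(s,v],\\ \kappa f(x),&x\notin(s,v],\end{cases}
\qquad\text{where}\quad\kappa=\frac{1-f(s)(v-s)}{1-F(s,v]}\in(0,1].
\]
Its log-likelihood ratio $\ell$ with respect to $F$ equals $\log(f(s)/f(x))$ on $(s,v]$ and
$\log\kappa$ elsewhere. Write $K(s,v)=\int\ell\,dQ$ for the Kullback--Leibler divergence. Every pair
$s\le v$ close enough to $t_0$ is admissible.

\medskip\noindent\emph{Upper bound.}
Fix $\lambda>1$, and let $m_k=\lceil\lambda^k\rceil$ and $s_k=t_0-\lambda h_{m_k}$. By
Lemma~\ref{lem:K}, $m_kK(s_k,t_0)\sim\lambda^3\log k$. Lemma~\ref{lem:max} then gives, for large $k$,
\[
P\big(\widehat f_n(t_0)>f(s_k)\text{ for some }n\ge m_k\big)\le e^{1-m_kK(s_k,t_0)}=k^{-\lambda^3+o(1)} .
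\]
This is summable. Hence almost surely, for all large $k$ and $m_k\le n<m_{k+1}$,
\[
\widehat f_n(t_0)-c\le f(s_k)-c=(\lambda+o(1))\beta h_{m_k}\le(\lambda^{4/3}+o(1))\beta h_n .
\]
Letting $\lambda\downarrow1$ gives $\Lambda\le1$.

\medskip\noindent\emph{Lower bound.}
Fix $\eps\in(0,1/3)$. For large $k$ take
\[
n=k!,\qquad h=h_n,\qquad s=t_0-(1-2\eps)h,\qquad v=t_0+\eps h ,
\]
and let $A_k=\{\widehat f_n(t_0)>c+(1-3\eps)\beta h\}$. It suffices to show that almost surely
infinitely many $A_k$ occur. Let $P_k$ be the law under which the $X_i$ are independent with
distribution $Q=Q_{s,v}$. By Lemma~\ref{lem:K}, $K=K(s,v)$ satisfies $nK\sim(1-\eps)^3\log k$.
We make three observations.

\smallskip
(i) $P_k(A_k)\to1$. To see this, put $R(u)=\FF_n(u,v]/Q(u,v]$ for $0\le u\le t_0$. Since
$q\ge\kappa f(s)$ on $(0,v]$, inequality \eqref{eq:left} and Lemma~\ref{lem:K} give
\[
\widehat f_n(t_0)\ge\kappa f(s)\,R(U),\qquad\kappa f(s)=c+(1-2\eps)\beta h+o(h).
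\]
Under $P_k$, $R$ is a martingale with mean $1$. Indeed, given $R$ up to time $u$, the count
$n\FF_n(w,v]$ for $u<w\le t_0$ is binomial with parameters $n\FF_n(u,v]$ and $Q(w,v]/Q(u,v]$. The
variance of $R(t_0)$ is at most $1/(nf(s)\eps h)$, which is $o(h^2)$ because $nh^3\to\infty$. Doob's
inequality for $(R-1)^2$ shows that $\sup_u|R(u)-1|/h\to0$ in $P_k$-probability, and (i) follows.

\smallskip
(ii) $kP(C)\ge P_k(C)-o(1)$, uniformly over events $C$ determined by $X_1,\ldots,X_n$. For the proof,
let $L=\exp\sum_{i\le n}\ell(X_i)$ be the likelihood ratio. Under $P_k$, $\log L$ has mean
$nK\sim(1-\eps)^3\log k$, and by Lemma~\ref{lem:K} its variance is $O(\log k)$. So $P_k(L>k)\to0$ by
Chebyshev's inequality, while $P_k(C\cap\{L\le k\})\le kP(C)$.

\smallskip
(iii) $P_k(B)-P(B)\to0$, uniformly over events $B$ determined by the first $(k-1)!$ observations. This
is Pinsker's inequality, since $(k-1)!\,K=nK/k\to0$.

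\smallskip
Now fix a large $j$. Let $p$ be the $P$-probability that no $A_i$ with $i\ge j$ occurs, and let
$B_k=\bigcap_{j\le i<k}A_i^c$ for $k>j$. Applying (ii), (i) and (iii) in turn, we get
\[
kP(A_k\cap B_k)\ \ge\ P_k(A_k\cap B_k)-o(1)\ \ge\ P_k(B_k)-o(1)\ \ge\ p-o(1).
\]
The events $A_k\cap B_k$ are disjoint, so their probabilities are summable. Since $\sum1/k=\infty$,
this forces $p=0$. As $j$ was arbitrary, almost surely infinitely many $A_k$ occur. Letting
$\eps\downarrow0$ gives $\Lambda\ge1$.
\end{proof}

\begin{lemma}\label{lem:K}
If $s<t_0\le v$ and $r=v-s\to0$, then
\[
\kappa=1+O(r^2)\qquad\text{and}\qquad K(s,v)\sim\frac12\int\ell^2\,dQ\sim\frac{\beta^2r^3}{6c}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Differentiability at $t_0$ gives $f(s)-f(x)=\beta(x-s)+o(r)$ uniformly on $[s,v]$. Hence
$\kappa=1+O(r^2)$. Also $\ell(x)=\beta(x-s)/c+o(r)$ uniformly on $(s,v]$, where $q=c+o(1)$, and
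$\ell=O(r^2)$ elsewhere. It follows that $\int\ell^2\,dQ\sim\beta^2r^3/(3c)$. Finally,
$\int e^{-\ell}\,dQ=1$ and $\ell\to0$ uniformly, so
$K(s,v)=\int(e^{-\ell}-1+\ell)\,dQ\sim\frac12\int\ell^2\,dQ$.
\end{proof}

\begin{lemma}\label{lem:max}
If $s<t_0$ and $(s,t_0)$ is admissible, then for every $m\ge1$,
\[
P\big(\widehat f_n(t_0)>f(s)\text{ for some }n\ge m\big)\le e^{1-mK(s,t_0)}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Keep $s$ fixed and write $Q_v,\ell_v,\kappa_v$ to show the dependence on $v$. The admissible $v$ form
a half-open interval $I=[s,v^*)$. Put
\[
Z_n=\sup_{v\in I}\int\ell_v\,d\FF_n .
\]
Then $Z_n\ge0$ because $\ell_s=0$. Since $v\mapsto\ell_v(x)$ is right-continuous, the supremum may be
taken over rational $v$.

For $v<w$ in $I$, the laws $Q_v$ and $Q_w$ agree on subsets of $(s,v]$. They therefore give the same
mass to the complement of $(s,v]$, on which $\ell_v$ is constant. This says that $e^{\ell_v(X_1)}$,
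$v\in I$, is a mean-one martingale for the filtration $\sigma(X_11\{s<X_1\le v\})$. By Jensen's
inequality, $K(s,v)=E[\ell_v(X_1)e^{\ell_v(X_1)}]$ is non-decreasing in $v$. The product of $n$
independent copies of this martingale is again a mean-one martingale, so Doob's inequality gives
\begin{equation}\label{eq:tail}
P(nZ_n>y)\le e^{-y},\qquad y\in\RR .
\end{equation}

Suppose that $\widehat f_n(t_0)>f(s)$. Almost surely $V\in I$, because $V$ is an observation and
\eqref{eq:right} gives $f(s)(V-s)<\FF_n(s,V]\le1$. Again by \eqref{eq:right},
\[
\FF_n(u,V]\ge f(s)(V-u)=Q_V(u,V]\qquad\text{for }s\le u\le V .
\]
The function $\ell_V-\log\kappa_V$ is non-negative and non-decreasing on $(s,V]$, and zero elsewhere.
So for $y\ge0$, the set where it exceeds $y$ is either empty or a subinterval of $(s,V]$ ending at and
including $V$. By the last display, $\FF_n$ gives each such set at least as much mass as $Q_V$ does.
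Integrating over $y$ yields
\begin{equation}\label{eq:key}
Z_n\ge\int\ell_V\,d\FF_n\ge\int\ell_V\,dQ_V=K(s,V)\ge K(s,t_0).
\end{equation}

For each $v$, the sample means $\int\ell_v\,d\FF_n$ form a reverse martingale in $n$ with respect to
the $\sigma$-fields of events invariant under permutations of $X_1,\ldots,X_n$. Their supremum $Z_n$
is integrable by \eqref{eq:tail}, so it is a reverse submartingale. The same is then true of
$Y_n=(mZ_n-mK(s,t_0)+1)^+$. By \eqref{eq:key}, Doob's inequality and \eqref{eq:tail}, the probability
in the lemma is at most
\[
P\Big(\sup_{n\ge m}Y_n\ge1\Big)\le EY_m\le\int_{mK(s,t_0)-1}^\infty e^{-y}\,dy=e^{1-mK(s,t_0)} .
\qedhere
\]
\end{proof}

\section{Comparisons and sources of the ideas}

The proof in \citet{DWW} uses the switching relation to turn the question into one about the location
of a maximum. It then invokes a two-sided extension of the functional LIL for the local empirical
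process, passes from limit functions to their maximizers, and rescales Strassen's set. All of these
steps after the first are absent here. In particular, the maximizer never has to be localized, since
\eqref{eq:tail} covers every possible position of $V$ at once. Nor is the LIL constant obtained from a
variational problem: Section~\ref{sec:var} serves only to recover the expression for it in terms of
$\mathcal G$.

The individual devices have well-known antecedents. Inequalities \eqref{eq:left} and \eqref{eq:right}
are the geometry behind the switching relation of \citet{Gro85}. The integration against an increasing
weight in \eqref{eq:key} is a finite-sample counterpart of the cone argument in Lemma~3 of
\citet{DWW}. The martingale $R$ is classical; see \citet{SW86}. The reverse submartingale property of
suprema of sample means appears in \citet{Pol81}, and \citet{MR23} use it systematically to make tail
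bounds uniform in $n$. Observation (ii) is the usual change of measure for deviation lower bounds, as
in \citet{Bah60}. Summing such bounds over disjoint stopping events is a familiar way to obtain
iterated logarithm lower bounds for sequential tests, a subject that goes back to \citet{Far64}.

Among related results on the Grenander estimator, \citet{Cat08} obtains pointwise rates without
smoothness assumptions and proves their optimality by means of local monotone alternatives.
\citet*{GXZ18} prove Cram\'er-type moderate deviation theorems. Neither is used above.

\section{The variational form of the constant}\label{sec:var}

Every $g\in\mathcal G$ is continuous with $|g(t)|\le|t|^{1/2}$, so $g(t)-t^2$ attains its maximum. The
following argument condenses the one in \citet[Section~4]{DWW}.

\begin{lemma}\label{lem:M}
However the maximizers $T_g$ are chosen, $\sup_{g\in\mathcal G}T_g=(3/4)^{1/3}$.
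\end{lemma}

\begin{proof}[\bf Proof]
If $T=T_g>0$, then $\int_u^T\dot g\ge T^2-u^2$ for $0\le u\le T$. Integrating over $u$ and applying
the Cauchy--Schwarz inequality gives
\[
\frac{2T^3}{3}\le\int_0^Tx\,\dot g(x)\,dx\le\Big(\frac{T^3}{3}\Big)^{1/2},
\]
so $T^3\le3/4$. Conversely, let $0<T^3<3/4$ and $\lambda=(3/(4T^3))^{1/2}>1$. Then
$\dot g(x)=2\lambda x1_{[0,T]}(x)$ defines an element of $\mathcal G$ for which $g(t)-t^2$ increases
strictly up to $T$ and decreases strictly afterwards. Thus $T_g=T$.
\end{proof}

\section{A corollary}

Lemma~\ref{lem:max} also bounds the tail of the limit law in \eqref{eq:weak}. The cubic term in the
exponent agrees with the exact asymptotics of \citet[Corollary~3.4]{Gro89}.

\begin{cor}
For all $z>0$, $P(\ZZ>z)\le\exp(1-2z^3/3)$.
\end{cor}

\begin{proof}[\bf Proof]
Take any $f$ and $t_0$ for which \eqref{eq:weak} holds, and let $s_n=t_0-z(4c/(\beta^2n))^{1/3}$. Then
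$n^{1/3}(f(s_n)-c)\to(4c\beta)^{1/3}z$, and $nK(s_n,t_0)\to2z^3/3$ by Lemma~\ref{lem:K}. By
\eqref{eq:weak} and Lemma~\ref{lem:max} with $m=n$,
\[
P(\ZZ>z)\le\liminf_nP\big(\widehat f_n(t_0)>f(s_n)\big)\le e^{1-2z^3/3}.\qedhere
\]
\end{proof}

\section{A remaining question}

\citet{DWW} ask for an analogous LIL for the estimator of a convex decreasing density. Our argument
uses the shape of the estimator through \eqref{eq:left} and \eqref{eq:right}, which lead to the
likelihood ratio bound \eqref{eq:key}. Is there a family of local convex alternatives for which a
bound like \eqref{eq:key} holds with the sharp constant?

\end{document}
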